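\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}'}
\newcommand{\tor}[1]{(\kk^*)^{#1}}
\newcommand{\iso}[1]{[#1]^{\mathrm{iso}}_U}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\conv}{conv}

\title[A short proof of Mondal's non-degeneracy criteria]{Intersection multiplicity, Milnor number and isolated zeroes: a short proof of the non-degeneracy criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

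\begin{document}

\begin{abstract}
Mondal determined, in terms of initial forms, which systems with given Newton diagrams have the least intersection multiplicity at the origin, and deduced a criterion for the Milnor number. He also determined which systems with given Newton polytopes have the most isolated zeroes on affine space. We give a short self-contained proof of these criteria over any algebraically closed field. It uses conservation of number, a deformation of one coefficient in each equation, and Krull's height theorem on the incidence variety. Blow-ups, toric varieties and Bernstein's theorem are not needed. In positive characteristic the lower bound for the Milnor number need not be attained, and the same argument characterizes the polynomials that attain the true minimum.
\end{abstract}

\maketitle

\section{Introduction}

Newton polyhedra predict many invariants of polynomials with generic coefficients. To apply such a prediction to a given polynomial, one has to know whether its coefficients are generic enough. For the Milnor number, Kushnirenko \cite{Kou76} and Wall \cite{Wal99} found sufficient conditions. For the number of zeroes of $n$ polynomials on the torus $\tor{n}$, Bernstein \cite{Ber75} found a condition that is also necessary: when the generic number (the \emph{BKK bound}) is positive, it is attained exactly when the initial forms for each non-zero weight vector have no common zero on the torus. Khovanskii \cite{Kho78}, Huber and Sturmfels \cite{HS97} and Rojas \cite{Roj99} extended the bound to $\kk^n$.

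Mondal \cite{Mon16} gave necessary and sufficient conditions both for the intersection multiplicity at the origin and for the number of isolated zeroes on $\kk^n$. He developed them further in the book \cite{Mon21}, and applied them recently in \cite{Mon26}. Over $\mathbb{C}$, systems of least multiplicity had also been characterized by Bivi\`a-Ausina \cite{Biv08}, through joint reductions and mixed multiplicities. The purpose of this article is to simplify the proofs of Mondal's criteria.

\subsection{Main results}
Throughout, $\kk$ is an algebraically closed field of any characteristic.

\subsubsection{Intersection multiplicity}
Let $f=(f_1,\dots,f_n)$ be polynomials or power series in $x_1,\dots,x_n$ with Newton diagrams $\Gamma=(\Gamma_1,\dots,\Gamma_n)$. Write $[f]_0$ for their intersection multiplicity at the origin, and $[\Gamma]_0$ for its least value among polynomial systems with these diagrams.

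\begin{thm}[{\cite[Theorems 1.1 and 4.12]{Mon16}}]\label{main}
One has $[f]_0=[\Gamma]_0<\infty$ if and only if
\begin{equation}\tag{ND$_0$}\label{ND}
\parbox{.76\textwidth}{for every non-zero coordinate subspace $H$ and all positive weights on its coordinates, the initial forms of $f_1|_H,\dots,f_n|_H$ have no common zero on the torus of $H$.}
\end{equation}
\end{thm}

\subsubsection{Milnor number}
Applied to the partial derivatives of one function, Theorem \ref{main} is Mondal's criterion for the Milnor number to equal the lower bound $[\Gamma]_0$ (Theorem \ref{milnor}). In characteristic zero this bound is attained by a generic function. In positive characteristic it may not be, contrary to \cite[Theorem 5.3(2)]{Mon16}. Theorem \ref{milnor-p} characterizes the polynomials of least Milnor number in every characteristic.

\subsubsection{The extended BKK bound}
Given $n$ Newton polytopes, Mondal singles out certain \emph{exotrivial} coordinate subspaces (Definition \ref{exo}). Let $W$ be the union of the tori of the other coordinate subspaces. A common zero $z$ of the initial forms for weights $\nu$ has a \emph{center} in $\pp^n$, namely $\lim_{t\to0}(z_it^{\nu_i})_i$.

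\begin{thm}[{\cite[Theorem 1.4]{Mon16}}]\label{main-affine}
A system with the given Newton polytopes has the largest possible number of isolated zeroes on $\kk^n$, counted with multiplicity, if and only if the following holds for each coordinate subspace $H$. The centers of the common zeroes, on the torus of $H$, of initial forms of $f_1|_H,\dots,f_n|_H$ all lie outside $W$ if $H$ is exotrivial, and all lie in $W$ otherwise.
\end{thm}

We prove this with any Zariski open set in place of $\kk^n$ (Theorem \ref{affine}). The versions of both criteria that test fewer subspaces follow as well (Remark \ref{fewer}). The mixed volume formulae of \cite{Mon16} for the extremal values are separate results, which we neither use nor reprove.

\subsection{Idea of proof, and differences from earlier proofs}

\subsubsection{}
As in \cite{Ber75,Mon16,Mon21}, we deform the system and follow its zeroes. The multiplicity of $f$ at the origin is finite and minimal exactly when no deformation of $f$ has a non-zero root that tends to the origin. The leading terms of such a root violate \eqref{ND}. Conversely, if $z$ and $\nu$ violate \eqref{ND}, then changing one coefficient of each $f_j$ makes $zt^\nu$ a root. This proves Theorem \ref{main}. All the intersection theory it needs comes from the freeness of one $\kk[[t]]$-module (Lemma \ref{conservation}).

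\subsubsection{}
The hard steps in \cite{Mon16} compare different coordinate subspaces. Lemma 7.8 there moves a degeneracy to a larger subspace by weighted blow-ups, and is used for both criteria. Lemma 8.3 produces non-isolated zeroes from invariant divisors on affine toric varieties. Further, a theory of completely non-degenerate systems is built to keep the deformed roots isolated.

We replace all three by one observation. In the variety of pairs (system, zero), the part over each coordinate torus is a vector bundle, and the fibre over $f$ of its closure is the set of centers in Theorem \ref{main-affine}. Comparing subspaces thus becomes a question about closures of irreducible varieties of known dimension. This question no longer involves $f$, and a dimension count answers it (Lemmas \ref{hull} and \ref{dichotomy}).

\subsubsection{}
The ingredients are classical. Forcing a prescribed arc to be a root is Bernstein's idea. As far as we know, \cite{Mon21} already applies it on an arbitrary coordinate subspace to prove Theorem \ref{main}, while keeping the geometric constructions above for Theorem \ref{main-affine}. Relative to the book, our gain is therefore a short self-contained argument for the former theorem and a different method for the latter. The incidence variety is familiar from sparse resultants \cite{GKZ94}; see \cite{HJS13,FHP23} for generic systems on coordinate subspaces. Lemma \ref{boundary} is a relative of the finiteness criterion for quasi-finite flat morphisms in \cite[II.1.19]{DR73}. The filtration in Theorem \ref{milnor-p} is of the kind used on the complex torus by Esterov \cite{Est24} and Checa \cite{Che26}.

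\subsection{Organization}
Section \ref{notation} fixes notation and lists the textbook facts we use. Sections \ref{s-mult}--\ref{s-affine} contain the precise statements, and Sections \ref{p-mult}--\ref{p-milnor} the proofs. The proof of Theorem \ref{main} is complete at the end of Section \ref{p-mult}. Appendix \ref{counter} explains the two places where our statements depart from \cite{Mon16}.

\section{Notations and conventions}\label{notation}

For $I\subseteq[n]:=\{1,\dots,n\}$, let $\kk^I\subseteq\kk^n$ be the subspace where $x_i=0$ for $i\notin I$, and define $\zz^I$ and $\rr^I$ likewise. The torus $\tor{I}\subseteq\kk^I$ is given by $x_i\ne0$ for $i\in I$; thus $\tor{\emptyset}=\{0\}$. A vector $\nu\in\zz^I$ is \emph{positive} if $\nu_i>0$ for all $i\in I$.

A \emph{system} is an $n$-tuple $f$ of polynomials in $x=(x_1,\dots,x_n)$. Its multiplicity at $a$ is $[f]_a:=\dim\kk[[x-a]]/(f)$, which is positive and finite exactly when $a$ is an isolated zero. For $U\subseteq\kk^n$ open, $\iso{f}$ is the sum of $[f]_a$ over the isolated zeroes in $U$. We use the same notation over extensions of $\kk$, counting zeroes in any algebraically closed field that contains the coefficients.

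For $S\subseteq\zz_{\ge0}^n$, the \emph{Newton polyhedron} of $S$ is $\conv(S)+\rr_{\ge0}^n$, and the \emph{Newton diagram} is the union of its compact faces. Each determines the other. For a polynomial or power series one takes $S$ to be the support.

Let $\A=(A_1,\dots,A_n)$ be subsets of $\zz_{\ge0}^n$. We write $L(\A)$ for the vector space of systems with $\supp(f_j)\subseteq A_j$, and put
\[
A_j^I:=A_j\cap\rr^I,\qquad \delta(I):=|\{j:A_j^I\neq\emptyset\}|-|I|.
\]

\begin{defn}\label{initial}
Let $f\in L(\A)$ and $\nu\in\zz^I$; if some $A_j$ is infinite, assume that $\nu$ is positive. If $A_j^I\ne\emptyset$, let $m_j:=\min\{\nu\cdot\alpha:\alpha\in A_j^I\}$, and let $\In_{I,\nu}(f_j)$ be the sum of the terms of $f_j$ whose exponents satisfy $\alpha\in A_j^I$ and $\nu\cdot\alpha=m_j$. Otherwise let $\In_{I,\nu}(f_j):=0$.

An \emph{initial zero of $f$ on $I$} is a pair $(\nu,z)$ such that $z\in\tor{I}$ is a common zero of all $\In_{I,\nu}(f_j)$. Its \emph{center} is the limit in $\pp^n$, as $t\to0$, of $zt^\nu:=(z_it^{\nu_i})_i$.
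\end{defn}

The center is at infinity if some $\nu_i<0$. Otherwise it lies on the torus indexed by $\{i\in I:\nu_i=0\}$. In particular it is the origin exactly when $\nu$ is positive.

\begin{rem}\label{usual}
Suppose $A_j=Q_j\cap\zz^n$, where either $Q_j$ is the Newton polytope of $f_j$, or $Q_j$ is its Newton polyhedron and $\nu$ is positive. Then $\In_{I,\nu}(f_j)$ is the usual initial form of $f_j|_{\kk^I}$. Indeed, if the face $Q_j\cap\rr^I$ is non-empty, then $\nu$ attains its minimum there at a vertex, and vertices belong to $\supp(f_j)$.
\end{rem}

Let $R:=\kk[[t]]$, and let $K$ be an algebraic closure of $\kk((t))$, with the valuation extending the order in $t$. Each $\xi\in K^n$ reduces to a point $a\in\pp^n(\kk)$, and we write $\xi\to a$. If $L$ is a vector space of systems, a \emph{deformation of $f$ in $L$} is an element $F\in L\otimes_\kk R$ with $F|_{t=0}=f$.

Besides Nakayama's lemma and the theorem on dimensions of fibres, we use the following standard facts.
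\begin{enumerate}[label=(F\arabic*)]
\item\label{krull} (Krull) Every component of the zero set of $r$ regular functions on an irreducible variety has codimension at most $r$ \cite[Theorem 13.5]{Mat86}.
\item\label{cm} A system of parameters of a regular local ring is a regular sequence \cite[Theorems 17.4, 17.8]{Mat86}. A $t$-adically separated $R$-module $B$ is generated by any finite set that generates $B/tB$ \cite[Theorem 8.4]{Mat86}.
\item\label{laurent} Every finite extension of $\kk((t))$ is of the form $\kk((s))$, with $t$ of positive order in $s$.
\item\label{curve} (Curve selection) Let $L$ be finite dimensional and $Y\subseteq L\times\kk^n$ locally closed. A point $(f,a)$ is in the closure $\overline Y\subseteq L\times\pp^n$ if and only if $Y$ has a $K$-point $(F,\xi)$ with $F$ a deformation of $f$ and $\xi\to a$. (Equations pass to the limit. Conversely, if $(f,a)\in\overline Y\setminus Y$, parametrize a branch at $(f,a)$ of an irreducible curve in $\overline Y$ that meets $Y$.)
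\end{enumerate}

\section{Intersection multiplicity}\label{s-mult}

We prove Theorem \ref{main} in the following form, in which coefficients at vertices are allowed to vanish. The sets $A_j$ may be infinite. Put $[\A]_0:=\min\{[g]_0:g\in L(\A)\}$.

\begin{thm}\label{local}
For $f\in L(\A)$ the following are equivalent:
\begin{enumerate}
\item $[f]_0=[\A]_0<\infty$;
\item $f$ has no initial zero centered at the origin on any non-empty $I\subseteq[n]$.
\end{enumerate}
\end{thm}

Theorems \ref{local} and \ref{main} are proved in Section \ref{p-mult}.

\section{Milnor number}\label{s-milnor}

In this section $f$ is a single polynomial or power series, and $\mu(f):=[\nabla f]_0$ is its Milnor number. Let $\supp(f)\subseteq\Sigma\subseteq\zz_{\ge0}^n$, and let $\mu(\Sigma)$ be the least Milnor number of a polynomial with support in $\Sigma$. The main cases are $\Sigma=\supp(f)$ and the set of all lattice points of the Newton polyhedron of $f$. In the latter case $\mu(\Sigma)$ is, by semicontinuity (Lemma \ref{open}), the least Milnor number for the Newton diagram of $f$.

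Let $\Gamma_j$ be the Newton diagram of $\partial f/\partial x_j$. Let $\Delta_j$ be that of $\{\alpha-e_j:\alpha\in\Sigma,\ \alpha_j\ne0\text{ in }\kk\}$, where $e_j$ is the $j$-th unit vector.

\begin{thm}[{cf.\ \cite[Theorems 1.2 and 5.3]{Mon16}}]\label{milnor}
\mbox{}
\begin{enumerate}
\item $\mu(f)\ge[\Gamma]_0\ge[\Delta]_0$.
\item $\mu(f)=[\Gamma]_0<\infty$ if and only if $\nabla f$ satisfies \eqref{ND}. Hence $\mu(f)=[\Delta]_0<\infty$ if and only if, in addition, $[\Gamma]_0=[\Delta]_0$.
\item If $\kk$ has characteristic zero, then $\mu(\Sigma)=[\Delta]_0$.
\end{enumerate}
\end{thm}

The equality in (3) can fail in positive characteristic (Example \ref{char3}). The next result characterizes the minimum without it. Given $I\subseteq[n]$, let $v_\alpha\in\kk^n$ be the gradient of $x^\alpha$ at the point with coordinates $1$ on $I$ and $0$ elsewhere, and write $z^{\alpha_I}:=\prod_{i\in I}z_i^{\alpha_i}$.

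\begin{thm}\label{milnor-p}
Let $f=\sum_{\alpha\in\Sigma}c_\alpha x^\alpha$ be a polynomial. Then $\mu(f)=\mu(\Sigma)<\infty$ if and only if there are no non-empty $I$, positive $\nu\in\zz^I$ and $z\in\tor{I}$ such that
\begin{equation}\label{span}
w_d:=\sum_{\nu\cdot\alpha=d}c_\alpha z^{\alpha_I}v_\alpha\ \in\ \operatorname{span}\{v_\beta:\beta\in\Sigma,\ \nu\cdot\beta<d\}\quad\text{for every }d\in\zz.
\end{equation}
\end{thm}

Both theorems are proved in Section \ref{p-milnor}.

\section{The extended BKK bound on open subsets of $\kk^n$}\label{s-affine}

Here the sets $A_j$ are finite and $U\subseteq\kk^n$ is Zariski open.

\begin{defn}[{\cite[Definitions 6.1 and 6.11]{Mon16}}]\label{exo}
A set $I\subseteq[n]$ is \emph{trivial} if a generic system in $L(\A)$ has no zero on $\tor{I}$. It is \emph{exotrivial} if one of the following holds:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\delta(J)<0$ for some $J\supseteq I$;
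\item\label{E2} $I$ is trivial, and there is a trivial $J\supseteq I$ such that $\delta(J)=0$ and $\delta(I')>0$ whenever $I\subseteq I'\subsetneq J$.
\end{enumerate}
\end{defn}

Triviality can be read off from dimensions of Minkowski sums \cite{HJS13}, but we do not need this. Put
\[
\T:=\{I: I\text{ is not exotrivial and }\tor{I}\cap U\ne\emptyset\},\qquad W:=U\cap\bigcup_{I\in\T}\tor{I},
\]
and let $\Lambda_I(f)\subseteq\pp^n$ be the set of centers of the initial zeroes of $f$ on $I$.

\begin{thm}\label{affine}
The function $g\mapsto\iso{g}$ on $L(\A)$ has a maximum, which generic systems attain. Every isolated zero in $U$ of a system in $L(\A)$ lies in $W$. A system $f\in L(\A)$ attains the maximum if and only if
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\Lambda_I(f)\subseteq W$ for all $I\in\T$, and
\item\label{b} $\Lambda_I(f)\cap W=\emptyset$ for all $I\notin\T$.
\end{enumerate}
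In that case all zeroes of $f$ in $W$ are isolated.
\end{thm}

The proof is in Section \ref{p-affine}. Take $A_j$ to be the set of lattice points of the Newton polytope of $f_j$. By Remark \ref{usual}, the case $U=\kk^n$ is Theorem \ref{main-affine}. The case in which $U$ is the complement of a union of coordinate subspaces is \cite[Theorem 6.15]{Mon16}, with the correction explained in Example \ref{missing}.

\section{Proof of the criterion for intersection multiplicity}\label{p-mult}

\subsection{Preparatory results}

\begin{lemma}[Semicontinuity]\label{open}
Let $L$ be a finite dimensional space of systems and $m\ge0$. There is an open subset of $L\times\kk^n$ whose points over any extension of $\kk$ are the pairs $(g,a)$ with $[g]_a\le m$. Moreover, for power series $g_1,\dots,g_n$, whether $[g]_0=m$ depends only on their terms of degree at most $m$.
\end{lemma}

\begin{proof}
Let $d_r$ be the colength of the ideal $(g)+(x-a)^r$. By Nakayama's lemma, $d_r$ increases strictly from $d_0=0$ until it reaches $[g]_a$. So $[g]_a\le m$ if and only if $d_{m+1}\le m$, and then $[g]_a=d_{m+1}$. The inequality $d_{m+1}\le m$ is a lower bound on the rank of a matrix whose entries are polynomials in $(g,a)$.
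\end{proof}

\begin{lemma}[Conservation of number]\label{conservation}
Let $F$ be a deformation of $f$, and let $a\in\kk^n$ satisfy $[f]_a<\infty$. Then
\[
[f]_a=\sum_{\xi\in K^n,\ \xi\to a}[F]_\xi .
\]
\end{lemma}

\begin{proof}
We may take $a=0$, and $m:=[f]_0>0$ since otherwise both sides vanish. Let $B:=R[[x]]/(F)$, so that $\dim_\kk B/tB=m$. By \ref{cm}, $F_1,\dots,F_n,t$ is a regular sequence, and finitely many monomials generate $B$ over $R$. Hence $B$ is free of rank $m$, and $B_K:=B\otimes_RK$ is an $m$-dimensional quotient of $K[x]$. Each $x_i$ is nilpotent on $B/tB$, so its eigenvalues on $B_K$ have positive order. Thus $B_K$ is a product of local algebras at points $\xi\to0$.

Now fix any $\xi\to0$. The ring $R':=R[\xi_1,\dots,\xi_n]$ is complete, local and finite over $R$, so $B\otimes_RR'=R'[[x]]/(F)=R'[[x-\xi]]/(F)$. It follows that $B_K/(x-\xi)^r=K[x]/\big((F)+(x-\xi)^r\big)$ for all $r$. So the factor of $B_K$ at $\xi$ has dimension $[F]_\xi$.
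\end{proof}

\begin{lemma}\label{arcs}
Let $f\in L(\A)$, $I\subseteq[n]$ and $a\in\pp^n$, with $a=0$ if some $A_j$ is infinite. Then $f$ has an initial zero on $I$ with center $a$ if and only if some deformation of $f$ in $L(\A)$ has a zero $\xi\in(K^*)^I$ with $\xi\to a$.
\end{lemma}

\begin{proof}
Let $F$ be a deformation with such a zero $\xi$. By \ref{laurent} we can write $\xi_i=z_is^{\nu_i}+\cdots$ with $z_i\in\kk^*$, for $i\in I$. When $A_j^I\ne\emptyset$, the coefficient of $s^{m_j}$ in $F_j(\xi)=0$ is $\In_{I,\nu}(f_j)(z)$. So $(\nu,z)$ is an initial zero, and its center is $a$.

Conversely, let $(\nu,z)$ be an initial zero with center $a$, and put $\xi:=zt^\nu$. If $A_j^I=\emptyset$, let $F_j:=f_j$. Otherwise choose $\alpha\in A_j^I$ with $\nu\cdot\alpha=m_j$, and let
\[
F_j:=f_j-\frac{f_j(\xi)}{\xi^\alpha}\,x^\alpha .
\]
The order of $f_j(\xi)$ exceeds $m_j$, which is the order of $\xi^\alpha$. Hence $F$ is a deformation of $f$, and $F(\xi)=0$.
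\end{proof}

\subsection{Proof of Theorems \ref{local} and \ref{main}}

\begin{prop}\label{minimal}
Let $L$ be any vector space of systems and $f\in L$. Then $[f]_0$ is finite and minimal in $L$ if and only if no deformation of $f$ in $L$ has a zero $\xi\ne0$ with $\xi\to0$.
\end{prop}

\begin{proof}
Suppose $[f]_0<\infty$ and a deformation $F$ has such a zero. Lemma \ref{conservation} gives $[F]_0<[f]_0$. Now $F$ is a $K$-point of a finite dimensional subspace of $L$, in which the condition $[g]_0<[f]_0$ is open by Lemma \ref{open}. This open set is non-empty, so it has a $\kk$-point, and $[f]_0$ is not minimal.

Suppose no deformation has such a zero. Taking $F=f$, we see from \ref{curve} that the origin is not in the closure of the other zeroes of $f$. So $[f]_0<\infty$. Given $g\in L$ with $[g]_0<\infty$, let $F:=(1-t)f+tg$, a system over $\kk(t)$. It is a deformation of $f$ with parameter $t$, and of $g$ with parameter $1-t$. Two applications of Lemma \ref{conservation} give $[f]_0=[F]_0\le[g]_0$.
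\end{proof}

Theorem \ref{local} is Proposition \ref{minimal} for $L=L(\A)$, combined with Lemma \ref{arcs} for $a=0$. \qed

\begin{proof}[Proof of Theorem \ref{main}]
Let $A_j$ be the set of lattice points of the Newton polyhedron of $f_j$. Given $g\in L(\A)$, join it by a line to a system with diagrams $\Gamma$. A general point of this line has diagrams $\Gamma$, and has multiplicity at most $[g]_0$ by Lemma \ref{open}. Hence
\begin{equation}\label{same}
[\Gamma]_0=[\A]_0 .
\end{equation}
For polynomials the theorem now follows from Theorem \ref{local} and Remark \ref{usual}. For power series, truncate in a high degree. This changes neither $\Gamma$ nor \eqref{ND}, and by Lemma \ref{open} it does not affect whether $[f]_0=[\Gamma]_0<\infty$.
\end{proof}

\section{Proof of the criterion for the extended BKK bound}\label{p-affine}

Let the $A_j$ be finite, $L:=L(\A)$ and $N:=\dim L$. Closures of subsets of $L\times\kk^n$ are taken in $L\times\pp^n$.

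\subsection{The incidence variety and exotrivial subspaces}
Let $X:=\{(g,a)\in L\times\kk^n:g(a)=0\}$, and let $X_I$ be the part of $X$ with $a\in\tor{I}$. For such $a$, the equation $g_j(a)=0$ is one non-zero linear condition on $g_j$ if $A_j^I\ne\emptyset$, and no condition otherwise. So $X_I$ is a vector bundle over $\tor{I}$. It is irreducible, and
\begin{equation}\label{dim}
\dim X_I=N-\delta(I).
\end{equation}
By definition, $I$ is trivial exactly when $X_I\to L$ is not dominant. Lemma \ref{arcs} and \ref{curve} give
\begin{equation}\label{fibre}
\Lambda_I(f)=\{a\in\pp^n:(f,a)\in\overline{X_I}\}.
\end{equation}

Call $J$ a \emph{hull} of $I$ if it is minimal among the sets $J\supseteq I$ with $\delta(J)\le0$. Hulls exist because $\delta([n])\le0$.

\begin{lemma}\label{hull}
If $J$ is a hull of $I$, then $X_I\subseteq\overline{X_J}$.
\end{lemma}

\begin{proof}
The union of the $X_{I'}$ with $I\subseteq I'\subseteq J$ is cut out by at most $|J|$ equations in the open subset $\{x_i\ne0\text{ for }i\in I\}$ of $L\times\kk^J$. By \ref{krull} its components have dimension at least $N$. By \eqref{dim} its strata other than $X_J$ have dimension less than $N$. So $X_J$ is dense in it.
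\end{proof}

Let $Z\subseteq X$ consist of the pairs $(g,a)$ such that $a$ is an isolated zero of $g$. By Lemma \ref{open}, $Z$ is open in $X$, and its $K$-points have the same description. The map $Z\to L$ has finite fibres.

\begin{lemma}\label{dichotomy}
If $I$ is exotrivial, then $\overline{X_I}\cap Z=\emptyset$. Otherwise $X_I\subseteq\overline Z$.
\end{lemma}

\begin{proof}
Since $Z$ is open in $X$, a stratum misses $Z$ if and only if its closure does. In case \ref{E1}, fewer than $|J|$ equations survive on $\kk^J$. By \ref{krull} no zero in $\kk^J$ is isolated, so $X_I$ misses $Z$. In case \ref{E2}, $X_J$ has dimension $N$ and does not dominate $L$. No non-empty open subset of it can have finite fibres over $L$, so it misses $Z$. As $J$ is a hull of $I$, Lemma \ref{hull} shows that $X_I$ misses $Z$ too.

Now suppose $I$ is not exotrivial, and let $J$ be a hull of $I$. Since \ref{E1} fails, $\delta(J)=0$ and $\dim X_{J'}\le N$ for all $J'\supseteq J$. So a generic system has only finitely many zeroes in the open set $\bigcup_{J'\supseteq J}\tor{J'}$. If $J$ were trivial, then $I$ would be trivial, because $I=J$ or $\dim X_I<N$, and \ref{E2} would hold. Hence a generic system has a zero on $\tor{J}$, and this zero is isolated. Thus $X_J\cap Z$ is dense in $X_J$, and $X_I\subseteq\overline{X_J}\subseteq\overline Z$.
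\end{proof}

\subsection{Proof of Theorem \ref{affine}}
Put $Z_U:=Z\cap(L\times U)$. By Lemma \ref{dichotomy}, $Z_U\subseteq\bigcup_{I\in\T}X_I$, which says that isolated zeroes in $U$ lie in $W$. For $I\in\T$, the set $X_I\cap(L\times U)$ is dense in $X_I$, and it lies in $\overline{Z_U}$ by the same lemma. Therefore
\begin{equation}\label{closure}
\overline{Z_U}=\bigcup_{I\in\T}\overline{X_I}.
\end{equation}

\begin{lemma}\label{boundary}
A system $f$ maximizes $\iso{\,\cdot\,}$ on $L$ if and only if $\overline{Z_U}\setminus Z_U$ has no point over $f$. This holds for generic $f$.
\end{lemma}

\begin{proof}
Let $F$ be a deformation of $f$ in $L$. By Lemma \ref{conservation}, the zeroes of $F$ that tend to isolated zeroes of $f$ in $U$ are isolated and have total multiplicity $\iso{f}$. They lie in $U$ because $U$ is open. So $\iso{F}\ge\iso{f}$, with equality exactly when every isolated zero of $F$ in $U$ is of this kind.

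If $(f,a)\in\overline{Z_U}\setminus Z_U$, then \ref{curve} provides an $F$ for which the inequality is strict. Let $k_1,\dots,k_r$ be the multiplicities of its isolated zeroes in $U$. By Lemma \ref{open}, the tuples $(g,a_1,\dots,a_r)\in L\times U^r$ with distinct $a_i$ and $[g]_{a_i}=k_i$ form a locally closed set. It has a $K$-point, hence a $\kk$-point, and for this point $\iso{g}>\iso{f}$.

If there is no such $(f,a)$, then by \ref{curve} equality holds for every $F$. Given $g\in L$, the system $F=(1-t)f+tg$ deforms both $f$ and $g$, so $\iso{f}=\iso{F}\ge\iso{g}$.

Finally, $\dim Z_U\le N$, so $\overline{Z_U}\setminus Z_U$ has dimension less than $N$ and does not dominate $L$.
\end{proof}

By Lemma \ref{boundary}, \eqref{fibre} and \eqref{closure}, $f$ attains the maximum if and only if
\begin{equation}\tag{$*$}\label{star}
\text{for each $I\in\T$, every point of $\Lambda_I(f)$ is an isolated zero of $f$ in $U$.}
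\end{equation}
It remains to show that \eqref{star} is equivalent to \ref{a} and \ref{b}. By \eqref{fibre}, the points of $\Lambda_I(f)\cap\kk^n$ are zeroes of $f$, and they include all zeroes of $f$ on $\tor{I}$.

Assume \eqref{star}. Then \ref{a} holds, since isolated zeroes in $U$ lie in $W$. For \ref{b}, let $a\in\Lambda_J(f)\cap W$. Then $a$ is a zero of $f$ on $\tor{I}$ for some $I\in\T$, so it is isolated by \eqref{star}. Thus $\overline{X_J}$ meets $Z$, and $J$ is not exotrivial by Lemma \ref{dichotomy}. Also $\tor{J}$ meets $U$, because its closure contains $a$. So $J\in\T$, as required.

Assume \ref{a} and \ref{b}. In view of \ref{a}, it suffices to show that every zero $a\in W$ of $f$ is isolated, which is also the last assertion of the theorem. If $a$ is not isolated, take an irreducible curve $C$ of zeroes of $f$ through $a$, and the set $J$ for which $C\cap\tor{J}$ is dense in $C$. By \eqref{fibre}, $\Lambda_J(f)$ contains the closure of $C$ in $\pp^n$. So it contains both $a\in W$ and a point at infinity. This contradicts \ref{a} if $J\in\T$, and \ref{b} otherwise. \qed

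\begin{rem}[Testing fewer subspaces]\label{fewer}
By Lemma \ref{hull} and \eqref{fibre}, $\Lambda_I(f)\subseteq\Lambda_J(f)$ for every hull $J$ of $I$. It is therefore enough to test \ref{a} and \ref{b} on the sets with $\delta=0$. Indeed, the hulls of a set in $\T$ lie in $\T$ and have $\delta=0$, by the proof of Lemma \ref{dichotomy}. A set satisfying \ref{E2} has an exotrivial hull with $\delta=0$. For every other $I$ the subspace $\kk^I$ misses $W$, so there is nothing to test. Likewise, if $0<[\Gamma]_0<\infty$ and $A_j=\supp(f_j)$, then $\delta\ge0$ by \ref{krull}, and it is enough to test \eqref{ND} where $\delta=0$. This recovers \cite[Lemmas 4.14 and 6.19]{Mon16}.
\end{rem}

\section{Proof of the criteria for the Milnor number}\label{p-milnor}

\subsection{Proof of Theorem \ref{milnor}}
The first inequality in (1) holds by definition, after truncation if $f$ is a power series. The second follows from \eqref{same}, since the polyhedron of $\Gamma_j$ is contained in that of $\Delta_j$. Assertion (2) follows from Theorem \ref{main} and (1).

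For (3), we may assume that $[\Delta]_0<\infty$. We may also assume that no $e_j$ is in $\Sigma$, since otherwise both sides vanish. Replace $\Sigma$ by a finite subset that omits $0$ and gives the same $\Delta$, and let $g$ be generic with support $\Sigma$. By Theorem \ref{main} it suffices to check \eqref{ND} for $\nabla g$. Only finitely many systems of initial forms occur, so we may fix a non-empty $I$ and a positive $\nu\in\zz^I$.

Suppose $g|_{\kk^I}\ne0$, and let $h$ be its initial form. For $i\in I$, the derivative $\partial h/\partial x_i$ is either zero or the initial form of $(\partial g/\partial x_i)|_{\kk^I}$. So a common zero in $\tor{I}$ of the initial forms is a critical point of $h$, and by Euler's identity it is also a zero of $h$. Bertini's theorem rules this out: in characteristic zero, a generic linear combination of monomials defines a smooth subscheme of the torus.

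Suppose $g|_{\kk^I}=0$. The non-zero restrictions $(\partial g/\partial x_j)|_{\kk^I}$ then have $j\notin I$ and involve disjoint sets of coefficients of $g$. There are at least $|I|$ of them, by \ref{krull} and $[\Delta]_0<\infty$. By \eqref{dim}, applied to the supports of their initial forms, these forms have finitely many common zeroes on $\tor{I}$. The set of these zeroes is stable under $z\mapsto zc^\nu$ for $c\in\kk^*$, so it is empty. \qed

\subsection{Proof of Theorem \ref{milnor-p}}
Apply Proposition \ref{minimal} to the space of gradients of polynomials with support in $\Sigma$. We must show that \eqref{span} has a solution exactly when some deformation $F=\sum_{\alpha\in\Sigma}C_\alpha(t)x^\alpha$ of $f$ has a critical point $\xi\ne0$ with $\xi\to0$. For $\xi\in(K^*)^I$, multiply the $i$-th entry of $\nabla F(\xi)$ by $\xi_i$ for each $i\in I$. The equation $\nabla F(\xi)=0$ becomes
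\begin{equation}\label{critical}
\sum_\alpha C_\alpha\,\xi^{\alpha_I}v_\alpha=0 .
\end{equation}
Given such $F$ and $\xi$, write $\xi_i=z_is^{\nu_i}+\cdots$ as in Lemma \ref{arcs}. Reducing \eqref{critical} modulo the $v_\beta$ with $\nu\cdot\beta<d$ and taking the coefficient of $s^d$ gives \eqref{span}. Conversely, given \eqref{span}, write $w_d=\sum_{\nu\cdot\beta<d}\lambda_{d,\beta}v_\beta$, with finitely many non-zero $\lambda_{d,\beta}$ in all. Then \eqref{critical} holds for $\xi:=zt^\nu$ and the deformation
\[
F:=f-\sum_{d,\beta}\lambda_{d,\beta}\,t^{\,d-\nu\cdot\beta}\,z^{-\beta_I}x^\beta .
\]
This completes the proof. \qed

\appendix

\section{Counter-examples to two statements of \cite{Mon16}}\label{counter}

These examples only explain the form of our statements. The material of \cite{Mon16} was later reworked in \cite{Mon21}, and we claim no priority for the corrections.

\begin{example}\label{char3}
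Let $\kk$ have characteristic $3$, and let $\Sigma=\{(2,1),(1,2)\}$, so that $[\Delta]_0=4$. For $g=ax^2y+bxy^2$ we have
\[
\partial g/\partial x=y(2ax+by),\qquad \partial g/\partial y=2x(2ax+by).
\]
Thus $\mu(\Sigma)=\infty$, contrary to \cite[Theorem 5.3(2) and Corollary 5.4]{Mon16}. Allowing all polynomials with this Newton diagram does not restore the bound: the quadratic parts of the two derivatives still share a factor, so $\mu\ge5$. The minimum $5$ is attained by $x^2y+xy^2+x^2y^2$, whose gradient violates \eqref{ND}.
\end{example}

\begin{example}\label{missing}
Condition \ref{a} forbids centers on the tori of all exotrivial sets. This agrees with \cite[Theorem 1.4]{Mon16}, but Definition 6.14 and Theorem 6.15 there leave out the sets of type \ref{E1}. They must be included. Take $U=\kk^2$ and
\[
f=\big(y(1+x+y),\ y(1+x+cy)\big),\qquad c\ne0,1.
\]
The exotrivial sets are $\emptyset$ and $\{1\}$, both of type \ref{E1}. On the other two sets, $f$ has no initial zero centered at infinity. Yet $f$ has no isolated zero, whereas a generic system with the same supports has one. The loss is detected by the initial zero $\nu=(0,1)$, $z=(-1,1)$, whose center $(-1,0)$ lies on $\tor{\{1\}}$.
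\end{example}

\begin{thebibliography}{GKZ94}

\bibitem[Ber75]{Ber75} D.~N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem[Biv08]{Biv08} C. Bivi\`a-Ausina, \emph{Joint reductions of monomial ideals and multiplicity of complex analytic maps}, Math. Res. Lett. 15 (2008), 389--407.

\bibitem[Che26]{Che26} C. Checa, \emph{Toric vector bundles and the number of zeros of vertical systems}, arXiv:2608.27019.

\bibitem[DR73]{DR73} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem[Est24]{Est24} A. Esterov, \emph{Engineered complete intersections: slightly degenerate Bernstein--Kouchnirenko--Khovanskii}, arXiv:2401.12099.

\bibitem[FHP23]{FHP23} E. Feliu, O. Henriksson and B. Pascual-Escudero, \emph{Generic consistency and nondegeneracy of vertically parametrized systems}, arXiv:2304.02302.

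\bibitem[GKZ94]{GKZ94} I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[HJS13]{HJS13} M.~I. Herrero, G. Jeronimo and J. Sabia, \emph{Affine solution sets of sparse polynomial systems}, J. Symbolic Comput. 51 (2013), 34--54.

\bibitem[HS97]{HS97} B. Huber and B. Sturmfels, \emph{Bernstein's theorem in affine space}, Discrete Comput. Geom. 17 (1997), 137--141.

\bibitem[Kho78]{Kho78} A.~G. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.

\bibitem[Kou76]{Kou76} A.~G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem[Mat86]{Mat86} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mon16]{Mon16} P. Mondal, \emph{Intersection multiplicity, Milnor number and Bernstein's theorem}, arXiv:1607.04860.

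\bibitem[Mon21]{Mon21} P. Mondal, \emph{How many zeroes? Counting solutions of systems of polynomials via toric geometry at infinity}, Springer, 2021; draft at arXiv:1806.05346.

\bibitem[Mon26]{Mon26} P. Mondal, \emph{Refinements of the Bernstein--Kushnirenko estimate after Philippon and Sombra}, arXiv:2612.05084.

\bibitem[Roj99]{Roj99} J.~M. Rojas, \emph{Toric intersection theory for affine root counting}, J. Pure Appl. Algebra 136 (1999), 67--100.

\bibitem[Wal99]{Wal99} C.~T.~C. Wall, \emph{Newton polytopes and non-degeneracy}, J. Reine Angew. Math. 509 (1999), 1--19.

\end{thebibliography}

\end{document}
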